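\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Fr}{\operatorname{Fr}}
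\newcommand{\wt}{\widetilde}

\title[Jet ampleness for projectivized toric vector bundles]
{Fujita very ampleness and jet ampleness for projectivized toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective toric variety of dimension $n$, with arbitrary singularities, over an algebraically closed field of any characteristic. Let $Y=\PP_X(\EE)$ be the projectivization of a toric vector bundle of rank $r\geq2$, let $A=\OO_Y(a)\otimes\pi^*L$ be ample, and let $\delta(A)$ be the least degree of $A$ on an invariant curve not contained in a fiber. We prove that $\omega_Y\otimes A^m$ is $k$-jet ample whenever $ma\geq r+k$ and $m\delta(A)\geq n+k$, with one exception, which occurs on $\PP^n\times\PP^{r-1}$. Both inequalities are optimal for all $n$, $r$ and $k$. In particular, both parts of Fujita's conjecture, freeness and very ampleness, hold for projectivized toric vector bundles in every characteristic. We obtain corresponding results for adjoint symmetric powers of $\EE$ and for flag bundles.
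\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be an ample line bundle on a smooth projective variety $Z$ of dimension $d$. Fujita conjectured that $K_Z+mH$ is globally generated for $m\geq d+1$ and very ample for $m\geq d+2$. Over $\mathbb C$, a proof of the first statement has recently appeared \cite{OpenAI}. The second is known for surfaces \cite{Reider} and for special classes of varieties, among them projective bundles over curves \cite{Dao}. In positive characteristic the conjecture fails already for surfaces \cite{GZZ}. For toric varieties it holds in all characteristics, in a sharper form that allows singularities and higher jets, by the work of Musta\c{t}\u{a}, Fujino, Payne and Gonz\'alez--Zhu \cite{Mustata,Fujino,Payne,GZ}.

Di~Rocco--Jabbusch--Smith \cite{DJS} proposed projectivized toric vector bundles as the next test case. After partial results of Altmann--Ilten \cite{AI} and George--Manon \cite{GM}, Laface \cite{Laface} proved freeness for these varieties when the base is smooth and the characteristic is zero. In the notation below, his theorem says that $K_Y+mA$ is globally generated if $ma\geq r$ and $m\delta(A)>n$. We extend it to very ampleness and to jets of every order, remove both hypotheses, and settle the case of equality.

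A coherent sheaf $\FF$ on a projective variety $Z$ is \emph{$k$-jet ample} if
\[
 H^0(Z,\FF)\longrightarrow H^0(Z,\FF/\mm_{z_0}\cdots\mm_{z_k}\FF)
\]
is surjective for all closed points $z_0,\dots,z_k$, not necessarily distinct. The case $k=0$ is global generation. For a line bundle, the case $k=1$ is very ampleness.

Let $X$ be a normal projective toric variety over an algebraically closed field of any characteristic. Let $\pi\colon Y=\PP_X(\EE)\to X$ be the bundle of rank-one quotients of a toric vector bundle $\EE$. The canonical sheaf $\omega_Y=\omega_{Y/X}\otimes\pi^*\omega_X$ is reflexive, and it is invertible when $X$ is Gorenstein. For an ample line bundle $A$ on $Y$, let $\delta(A)\geq1$ be the least degree of $A$ on a torus-invariant curve that is not contracted by $\pi$.

\begin{maintheorem}\label{thm:main}
Let $X$ be a projective toric variety of dimension $n\geq1$, let $\EE$ be a toric vector bundle of rank $r\geq2$, and let $A=\OO_Y(a)\otimes\pi^*L$ be ample on $Y=\PP_X(\EE)$. Let $k\geq0$ and $m$ be integers with
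\[
 ma\geq r+k\qquad\text{and}\qquad m\delta(A)\geq n+k .
\]
Then $\omega_Y\otimes A^m$ is $k$-jet ample, unless $X\simeq\PP^n$, $\EE\simeq\OO(b)^{\oplus r}$ for some $b$, and $m\delta(A)=n+k$.
\end{maintheorem}

In the excluded case the conclusion is false. The first inequality is always necessary, and the second cannot be weakened for any $n$, $r$, $k$; see Proposition~\ref{prop:sharp}. Since $\dim Y=n+r-1$, the theorem applies as soon as $m\geq\dim Y+k$. It therefore contains Fujita's very ampleness conjecture for $Y$; see Corollary~\ref{cor:fujita}. There is a parallel statement on the base.

\begin{maintheorem}\label{thm:vector-bundle}
Let $X$, $\EE$ and $A$ be as in Theorem~\ref{thm:main}. If $k\geq0$, $ma\geq r$ and $m\delta(A)\geq n+k$, then
\[
 \omega_X\otimes\det\EE\otimes\Sym^{ma-r}\EE\otimes L^{m}
\]
is $k$-jet ample, with the same exception.
\end{maintheorem}

Apart from the case of equality, the proof makes little use of the fiber being a projective space. Definition~\ref{def:bundle} introduces toric fiber bundles, a class that contains all flag bundles of toric vector bundles.

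\begin{maintheorem}\label{thm:fibers}
Let $\pi\colon Y\to X$ be a toric fiber bundle over a projective toric variety of dimension $n\geq1$, and let $A$ be ample on $Y$. If $k\geq0$ and $m\delta(A)>n+k$, then $\pi_*(\omega_Y\otimes A^m)$ is $k$-jet ample. If in addition $\omega_{Y_x}\otimes A^m|_{Y_x}$ is $k$-jet ample for each fixed point $x\in X$, then $\omega_Y\otimes A^m$ is $k$-jet ample.
\end{maintheorem}

As in \cite{Laface}, we blow up fibers over fixed points and test positivity on invariant curves, following Hering--Musta\c{t}\u{a}--Payne \cite{HMP}. Ordinary blow-ups at two adjacent fixed points would require $m\delta(A)>2n+k-1$. We use weighted blow-ups instead, dividing each invariant curve between its two endpoints in proportion to the multiplicities prescribed there. Sections are lifted by Kawamata--Viehweg vanishing in characteristic zero and by the trace of Frobenius in characteristic $p$. In the case of equality the relevant divisor is only nef, and we show that its failure to be big leads to the stated exception.

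\section{Proof of Theorem 1}

\subsection{Invariant edge degrees}

Let $\Bbbk$ be the ground field, $T$ the torus of $X$, and $M$ its character lattice. An \emph{edge} is an irreducible invariant curve in $X$. It is isomorphic to $\PP^1$ and joins two fixed points, which we call \emph{adjacent}. Each fixed point $x$ has an invariant chart $U_x=\operatorname{Spec}\Bbbk[Q_x\cap M]$, where $Q_x\subset M_{\mathbb R}$ is a pointed cone with nonempty interior $Q_x^\circ$. The rays of $Q_x$ correspond to the edges $C\ni x$. Their primitive generators are denoted by $w_{x,C}$, and $\chi^{w_{x,C}}$ is a coordinate on $C\cap U_x$. If $\eta$ is an invariant volume form on $T$, then the forms $\chi^u\eta$ with $u\in Q_x^\circ\cap M$ are a basis of $H^0(U_x,\omega_X)$.

\begin{definition}\label{def:bundle}
Let $F$ be a smooth connected projective variety, assumed globally $F$-regular if $\operatorname{char}\Bbbk>0$. A \emph{toric fiber bundle} with fiber $F$ is a $T$-equivariant projective morphism $\pi\colon Y\to X$ such that $\pi^{-1}(U_x)\simeq U_x\times F$ over $U_x$ for every fixed point $x$.
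\end{definition}

Toric vector bundles are trivial on the charts $U_x$, and flag varieties are globally $F$-regular \cite{Smith,LRT}. So $\PP_X(\EE)$ and the other flag bundles of $\EE$ are examples. Except in Section~\ref{sec:boundary}, we work with an arbitrary toric fiber bundle and an ample line bundle $A$ on $Y$.

Since $U_x$ is normal and rational with trivial Picard group, the seesaw principle shows that $A|_{U_x\times F}$ is the pullback of a line bundle $A_x$ on $F$. Thus
\begin{equation}\label{eq:expansion}
 H^0\bigl(\pi^{-1}(U_x),\omega_Y\otimes A^j\bigr)=\bigoplus_{u\in Q_x^\circ\cap M}\chi^u\eta\otimes V_{x,j},
 \qquad V_{x,j}:=H^0(F,\omega_F\otimes A_x^j).
\end{equation}

An invariant curve $\Gamma\subset Y$ that maps onto an edge $C$ does so birationally. Indeed, the stabilizer of a general point of $C$ is a subtorus, so it fixes the finitely many points of $\Gamma$ above that point. Let $\delta_C(A)$ be the minimum of $A\cdot\Gamma$ over such curves. Then $\delta(A)=\min_C\delta_C(A)$ is a positive integer. Moreover $\delta(A^m)=m\delta(A)$ and $\delta(A\otimes A')\geq\delta(A)+\delta(A')$ for $A'$ ample.

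If $Y=\PP_X(\EE)$, then $\EE|_C$ splits equivariantly as $\bigoplus_j\OO(b_{C,j})$ \cite[Section~5]{HMP}. The $j$-th summand gives an invariant section $s_{C,j}$ over $C$, and
\[
 A\cdot s_{C,j}=ab_{C,j}+L\cdot C,\qquad \delta_C(A)=\min_j\,(ab_{C,j}+L\cdot C).
\]
So our $\delta(A)$ agrees with the invariant of \cite{Laface}.

On a projective $T$-variety, every curve degenerates under the torus action to an effective sum of invariant curves; see the proof of \cite[Theorem~2.1]{HMP}. Hence \emph{nefness can be tested on invariant curves}.

\subsection{Nefness after blowing up fixed fibers}

Fix a nonempty set $S$ of fixed points of $X$. A \emph{system of weights} assigns a positive rational number $\lambda_{x,C}$ to each $x\in S$ and each edge $C\ni x$. We put $\lambda_{x,C}=0$ for $x\notin S$. The system is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \lambda_{x,C}+\lambda_{x',C}\leq\delta_C(A)
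\end{equation}
for every edge $C$, where $x,x'$ are the endpoints of $C$. For $x\in S$ and $u\in Q_x$ define
\[
 W_x(u):=\max\Bigl\{\sum_{C\ni x}\frac{c_C}{\lambda_{x,C}}\;\Big|\; c_C\geq0,\ \sum_{C\ni x}c_Cw_{x,C}=u\Bigr\}.
\]
This is a weighted form of the maximum weight function used in \cite{Payne,GZ}. It is piecewise linear, homogeneous, superadditive, and positive away from $0$. The polyhedron $\Pi_x:=\{W_x\geq1\}$ equals $\conv(\lambda_{x,C}w_{x,C}:C\ni x)+Q_x$.

Choose $d\geq1$ with all $d\lambda_{x,C}$ integral. Let $\mathfrak b$ be the ideal cosupported on $S$ and generated on $U_x$ by the monomials $\chi^{d\lambda_{x,C}w_{x,C}}$. Let $\mu\colon\wt X\to X$ be its normalized blow-up, and write $\mathfrak b\OO_{\wt X}=\OO_{\wt X}(-dG)$. The $\QQ$-Cartier divisor $-G$ is $\mu$-ample, and $\mu$ is an isomorphism outside $S$. Over $U_x$, the fan of $\wt X$ is the normal fan of $\Pi_x$. Restricting $\mathfrak b$ to an edge $C$ gives
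\begin{equation}\label{eq:GC}
 G\cdot\wt C=\lambda_{x,C}+\lambda_{x',C},
\end{equation}
where $\wt C$ is the strict transform. Multiplying all weights by a rational number $\theta>0$ leaves $\wt X$ unchanged and replaces $G$ and $W_x$ by $\theta G$ and $W_x/\theta$.

Put $\wt Y=Y\times_X\wt X$. We use the same letters for divisors and their pullbacks, and set
\[
 N:=A-G\quad\text{on }\wt Y .
\]

\begin{lemma}\label{lem:nef}
If the weights are admissible, then $N$ is nef and $A-\theta G$ is ample for all rational $0<\theta<1$. If all the inequalities \eqref{eq:admissible} are strict, then $N$ is ample.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\wt Y$ be an invariant curve. If its image in $X$ is a point, then $A\cdot\Gamma\geq0$ and $-G\cdot\Gamma\geq0$. Otherwise $\Gamma$ maps birationally onto an edge $C$, and $N\cdot\Gamma\geq0$ by \eqref{eq:admissible} and \eqref{eq:GC}. So $N$ is nef. Since $-G$ is ample over $Y$, the divisor $A-\varepsilon G$ is ample for small $\varepsilon>0$, and convex combinations with $N$ give the second claim. For the last claim, apply the second to a slightly larger multiple of the weights.
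\end{proof}

\subsection{Restriction to thickened fixed fibers}

For an integer $j\geq1$ and a rational number $t>0$, expand sections as in \eqref{eq:expansion} and keep the terms with $W_x\leq t$. This defines a truncation map
\[
 R_{j,t}\colon H^0(Y,\omega_Y\otimes A^j)\longrightarrow
 \bigoplus_{x\in S}\ \bigoplus_{\substack{u\in Q_x^\circ\cap M\\ W_x(u)\leq t}}\chi^u\eta\otimes V_{x,j}.
\]

\begin{lemma}\label{lem:vanishing}
Let $X'$ be $\wt X$ or a projective toric resolution of it, and let $Y'=Y\times_XX'$. If $H^1(Y',\omega_{Y'}(-\lfloor tG\rfloor)\otimes A^j)=0$, then $R_{j,t}$ is surjective.
\end{lemma}

\begin{proof}
Let $\JJ_t\subset\omega_X$ be the direct image of $\omega_{X'}(-\lfloor tG\rfloor)$. It equals $\omega_X$ outside $S$. At $x\in S$ we repeat the usual computation of a monomial multiplier module \cite{Howald,Blickle}. If $v$ is the primitive generator of a ray of $X'$ over $U_x$, the coefficient of $G$ along the corresponding divisor is $g_v=\min_{\Pi_x}\langle\,\cdot\,,v\rangle$. So $\chi^u\eta\in\JJ_t$ if and only if $\langle u,v\rangle>tg_v$ for all such $v$. These $v$ include the facet normals of $\Pi_x$. The condition therefore says that $u$ is interior to $t\Pi_x$, that is, $u\in Q_x^\circ$ and $W_x(u)>t$.

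By flat base change, the direct image on $Y$ of the sheaf in the statement is $\omega_{Y/X}\otimes A^j\otimes\pi^*\JJ_t$. Its $H^1$ vanishes by the Leray spectral sequence. The target of $R_{j,t}$ is the space of sections of the quotient of $\omega_Y\otimes A^j$ by this subsheaf.
\end{proof}

\begin{proposition}\label{prop:restriction}
If the weights are admissible and $N$ is big, then $R_{1,1}$ is surjective.
\end{proposition}

\begin{proof}
In characteristic zero, take $X'$ smooth. Then $N$ is nef and big on $Y'$, and its fractional part has simple normal crossing support. Kawamata--Viehweg vanishing and Lemma~\ref{lem:vanishing} give the result.

Assume now that the characteristic is $p>0$. We replace vanishing by the trace of Frobenius, as Musta\c{t}\u{a}--Schwede \cite{MS} and Murayama \cite{Murayama} do for jets at a point. For $q=p^e$, the iterated Cartier operator gives additive maps
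\[
 \tau^e\colon H^0(Y,\omega_Y\otimes A^{qj})\longrightarrow H^0(Y,\omega_Y\otimes A^j).
\]
They are defined on the smooth locus and extend by reflexivity. In the expansion \eqref{eq:expansion},
\begin{equation}\label{eq:trace}
 \tau^e(\chi^u\eta\otimes f)=
 \begin{cases}\chi^{u/q}\eta\otimes\tau_F^e(f)&\text{if }u\in qM,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
where $\tau^e_F$ is the trace on $F$. Global $F$-regularity means that, for each effective divisor $D$ on $F$, the map $\OO_F\to\Fr^e_*\OO_F(D)$ splits for all $e\gg0$. By duality, for $0\neq s_0\in H^0(F,A_x^{j_0})$ and $e\gg0$, the map
\begin{equation}\label{eq:Freg}
 V_{x,qj-j_0}\longrightarrow V_{x,j},\qquad g\longmapsto\tau_F^e(s_0g),
\end{equation}
is surjective. This includes the case $j_0=0$, $s_0=1$.

\emph{Step 1: for rational $0<\theta<1$, the map $R_{j,\theta j}$ is surjective for all $j\gg0$.}
Choose a rational $\theta'\in(\theta,1)$ and an integer $b\geq1$ such that $b\theta'G$ is Cartier. Write $j=bi+j'$ with $0\leq j'<b$. Apply Serre vanishing on $\wt Y$ to the ample divisor $b(A-\theta'G)$ and the finitely many sheaves $\omega_{\wt Y}\otimes A^{j'}$. By Lemma~\ref{lem:vanishing}, $R_{j,bi\theta'}$ is surjective for $j\gg0$. Finally, $bi\theta'\geq\theta j$ for $j\gg0$.

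\emph{Step 2: $R_{j,t}$ is surjective whenever $0<t<j$.}
For $e\gg0$, the map $R_{qj,qt}$ is surjective by Step~1. By \eqref{eq:trace} and \eqref{eq:Freg}, the trace induces a surjection from its target onto the target of $R_{j,t}$, compatibly with the two truncation maps.

\emph{Step 3: $R_{1,1}$ is surjective.}
The divisor $A-(1+\varepsilon)G$ is big for small rational $\varepsilon>0$. Hence there are an integer $j_0\geq1$, a rational number $t_0>j_0$ and a nonzero $s\in H^0(Y,A^{j_0})$ with the following property: at every $x\in S$, the finite expansion $s=\sum_{u'}\chi^{u'}\otimes s_{x,u'}$ involves only exponents with $W_x(u')\geq t_0$.

Fix $x\in S$, an exponent $u\in Q_x^\circ\cap M$ with $W_x(u)\leq1$, and $f\in V_{x,1}$. We construct a section whose truncation is the single term $\chi^u\eta\otimes f$ at $x$. Choose $u_0$ with $s_{x,u_0}\neq0$. Take $q=p^e>t_0$ so large that
\begin{itemize}
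\item $qu-u_0\in Q_x^\circ$;
\item no other exponent of $s$ at $x$ is congruent to $u_0$ modulo $qM$;
\item there is $g\in V_{x,q-j_0}$ with $\tau_F^e(s_{x,u_0}g)=f$.
\end{itemize}
Superadditivity gives $W_x(qu-u_0)\leq q-t_0<q-j_0$. By Step~2 there is $h\in H^0(Y,\omega_Y\otimes A^{q-j_0})$ such that $R_{q-j_0,\,q-t_0}(h)$ is the single term $\chi^{qu-u_0}\eta\otimes g$ at $x$. Every other term of $h$, at any point of $S$, has $W>q-t_0$. It contributes to $sh$ only terms with $W>q$, and so to $\tau^e(sh)$ only terms with $W>1$. The distinguished term contributes
\[
 \tau^e\Bigl(\sum_{u'}\chi^{qu-u_0+u'}\eta\otimes s_{x,u'}g\Bigr)=\chi^u\eta\otimes f .
\]
Thus $\tau^e(sh)$ is the required section.
\end{proof}

\subsection{The choice of weights}

Let $k_x$, for $x\in S$, be positive integers with sum $k+1$, and put $k_x=0$ for $x\notin S$. Set $\ell=n+k$. If $C$ is an edge joining $x\in S$ to $x'$, define
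\begin{equation}\label{eq:weights}
 \lambda_{x,C}:=\frac{\ell\,k_x}{k_x+k_{x'}} .
\end{equation}
Then $\lambda_{x,C}+\lambda_{x',C}=\ell$ for every edge meeting $S$. So these weights are admissible when $\delta(A)\geq\ell$.

\begin{lemma}\label{lem:weights}
Let $x\in S$ and $u\in Q_x^\circ\cap M$, and suppose that $\chi^u\eta\notin\mm_x^{k_x}\omega_X$. For the weights \eqref{eq:weights} we have $W_x(u)\leq1$. If equality holds, then $X$ is smooth at $x$, and every other point of $S$ is adjacent to $x$.
\end{lemma}

\begin{proof}
The maximum defining $W_x(u)$ is attained at a vertex of the polytope of representations of $u$. This gives $u=\sum_{i=1}^hc_iw_i$, with $c_i>0$ and linearly independent vectors $w_i=w_{x,C_i}$. In particular $h\leq n$. The other endpoints $x_i$ of the edges $C_i$ are distinct.

Put $\beta_i=\lceil c_i\rceil-1$ and $u'=u-\sum\beta_iw_i$. Both $u$ and $u'$ are combinations of $w_1,\dots,w_h$ with positive coefficients. They therefore lie on the same faces of $Q_x$, so $u'\in Q_x^\circ\cap M$. The hypothesis now forces $\sum\beta_i\leq k_x-1$. Hence $c_i\leq k_x$ for all $i$, and $\sum c_i\leq n+k_x-1$. We obtain
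\[
 \ell\,W_x(u)=\sum_ic_i+\sum_i\frac{c_i}{k_x}\,k_{x_i}
 \leq(n+k_x-1)+\sum_ik_{x_i}\leq(n+k_x-1)+(k+1-k_x)=\ell .
\]

Suppose that equality holds. Then $S\setminus\{x\}\subset\{x_1,\dots,x_h\}$. Moreover $h=n$, $c_i=\beta_i+1$ and $\sum\beta_i=k_x-1$. So $u'=w_1+\dots+w_n$ and $\chi^{u'}\eta\notin\mm_x\omega_X$. This means that $u'-z\notin Q_x^\circ$ for every nonzero $z\in Q_x\cap M$. Taking $z=w_i$ shows that each facet of the cone spanned by $w_1,\dots,w_n$ lies in the boundary of $Q_x$, so this cone is $Q_x$. Taking $z=\sum z_iw_i$ with $0\leq z_i<1$ shows that the only lattice point of this form is $0$. Thus the $w_i$ are a basis of $M$, and $X$ is smooth at $x$.
\end{proof}

\subsection{The boundary case}\label{sec:boundary}

\begin{proposition}\label{prop:boundary}
Let $Y=\PP_X(\EE)$ and $A=\OO_Y(a)\otimes\pi^*L$, with $\delta(A)\geq\ell$, and use the weights \eqref{eq:weights}. Suppose that some $x\in S$ is a smooth point of $X$ adjacent to all other points of $S$. If $N$ is not big, then $X\simeq\PP^n$ and $\EE\simeq\OO(b)^{\oplus r}$ for some $b$.
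\end{proposition}

\begin{proof}
Put $\nu=\dim Y$. Since $N$ is nef and not big, $N^\nu=0$. For an invariant curve $C'\subset\wt X$, let $Z_{C'}$ be its preimage in $\wt Y$. The restriction $N|_{Z_{C'}}$ is ample if $C'$ is contracted by $\mu$, and also if $C'$ comes from an edge disjoint from $S$.

\emph{Step 1: if an edge $C$ meets $S$, then $ab_{C,j}+L\cdot C=\ell$ for all $j$.}
Suppose that $ab_{C,j}+L\cdot C>\ell$ for some $j$. Let $z\in\wt C$ be the point above an endpoint $x'\in S$ of $C$, and let $y\in\wt Y$ be the point of the section $s_{C,j}$ above $z$. Then $y$ is $T$-fixed. The strict transforms of the edges through $x'$ correspond to the unbounded edges of $\Pi_{x'}$, which are pairwise disjoint. So every invariant curve $C'\neq\wt C$ through $z$ is contracted by $\mu$, and $N|_{Z_{C'}}$ is ample.

The variety $Z_{\wt C}=\PP\bigl(\bigoplus_i\OO(b_{C,i})\bigr)$ is smooth and toric, with $y$ as a fixed point. Its toric curves through $y$ are $s_{C,j}$ and some lines in the fiber, and $N$ has positive degree on each of them. The Seshadri constant of a nef line bundle at a fixed point of a smooth complete toric variety is the least degree of a toric curve through that point \cite[Proposition~3.2]{HMP}. So $N|_{Z_{\wt C}}$ also has positive Seshadri constant at $y$.

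Every $T$-invariant curve $\Gamma\ni y$ lies in one of the finitely many $Z_{C'}$ with $z\in C'$. Hence there is a rational $\varepsilon>0$ such that $N\cdot\Gamma\geq\varepsilon\mult_y\Gamma$ for all of these curves. Let $E_y$ be the exceptional divisor of the blow-up of $\wt Y$ at $y$. Then $N-\varepsilon E_y$ has nonnegative degree on every invariant curve, and so it is nef. This gives $N^\nu\geq\varepsilon^\nu\mult_y\wt Y>0$, a contradiction.

\emph{Step 2: passage to the determinant.}
Consider the $\QQ$-Cartier classes
\[
 \overline L:=L+\frac ar\det\EE\quad\text{on }X,\qquad \overline N:=\overline L-G\quad\text{on }\wt X .
\]
The degree $\overline L\cdot C$ is the average of the numbers $ab_{C,j}+L\cdot C$. So $\overline L$ is ample. By Step~1, $\overline N$ has degree zero on the strict transform of each edge meeting $S$. It has positive degree on every other invariant curve $C'$, and for those curves $N|_{Z_{C'}}$ is ample. Therefore $\overline N$ is nef, and $N-\varepsilon\overline N$ is nef on $\wt Y$ for small $\varepsilon>0$. Expanding $N=(N-\varepsilon\overline N)+\varepsilon\overline N$, we get
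\[
 0=N^\nu\geq\binom\nu n\varepsilon^na^{r-1}\,(\overline N^n).
\]
Thus $(\overline N^n)=0$.

\emph{Step 3: the polytope.}
Let $P$ be the polytope of an invariant representative of $\overline L$, and let $v_{x'}$ be its vertex corresponding to a fixed point $x'$. Let $\overline P\subset P$ be the polytope of $\overline N$. Since $\overline N$ is nef, $\overline P$ contains the point attached to each fixed point of $\wt X$. In particular it contains $v_{x'}$ for $x'\notin S$, as well as the $n$ points $v_x+\lambda_{x,C}w_{x,C}$ with $C\ni x$. These $n$ points span a hyperplane, which cuts the cone $v_x+Q_x$ exactly in their convex hull $\Sigma$. By Step~2, $\overline P$ has volume zero, so $\overline P=\Sigma$.

For $x'\notin S$, the extreme point $v_{x'}$ of $P$ is then a vertex of $\Sigma$. It lies on an edge of $P$ through $v_x$, so $x'$ is adjacent to $x$. By hypothesis the same holds for the other points of $S$. The $n$ edges of $P$ at $v_x$ have lattice length $\ell$ by Step~1, and their directions are a basis of $M$. Hence $P$ is $\ell$ times a unimodular simplex. So $X\simeq\PP^n$ and $\overline L$ has degree $\ell$.

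On every edge, the numbers $ab_{C,j}+L\cdot C$ are at least $\ell$ and have average $\ell$. Thus all the $b_{C,j}$ equal one integer $b$, and $\EE(-b)$ is trivial on every edge. A toric vector bundle with this property on a complete toric variety is trivial \cite[Theorem~6.4]{HMP}.
\end{proof}

\subsection{The jet ampleness theorem}

\begin{proposition}\label{prop:direct-image}
The sheaf $\FF=\pi_*(\omega_Y\otimes A)$ is $k$-jet ample in each of the following cases:
\begin{enumerate}
\item $\delta(A)>n+k$;
\item $\delta(A)\geq n+k$, $Y=\PP_X(\EE)$, and $(X,\EE)$ is not of the form $(\PP^n,\OO(b)^{\oplus r})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to fixed points, as is done for line bundles in \cite{DiRocco,GZ}. On $X^{k+1}\times X$, let $\mathcal I$ be the product of the ideals of the graphs of the $k+1$ projections $X^{k+1}\to X$. The sheaf $\operatorname{pr}_2^*\FF/\mathcal I\operatorname{pr}_2^*\FF$ has support finite over $X^{k+1}$. Its direct image $\mathcal G$ is therefore coherent, with fiber $H^0(\FF/\mm_{z_0}\cdots\mm_{z_k}\FF)$ at $(z_0,\dots,z_k)$. The tuples at which jets are not generated form the support of the cokernel of $H^0(\FF)\otimes\OO\to\mathcal G$, a closed set. This set is invariant under the diagonal action of $T$, since $A$ is linearizable on the normal variety $Y$. If it is nonempty, it contains a fixed point by Borel's theorem.

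So let $S$ be a set of fixed points, with multiplicities $k_x\geq1$ of sum $k+1$. We must show that
\begin{equation}\label{eq:jets}
 H^0(X,\FF)\longrightarrow\bigoplus_{x\in S}\FF/\mm_x^{k_x}\FF
\end{equation}
is surjective. Use the weights \eqref{eq:weights}. By \eqref{eq:expansion}, the target is the sum of the spaces $\chi^u\eta\otimes V_{x,1}$ over the finitely many pairs $(x,u)$ with $\chi^u\eta\notin\mm_x^{k_x}\omega_X$. By Lemma~\ref{lem:weights}, all these pairs satisfy $W_x(u)\leq1$. So \eqref{eq:jets} is $R_{1,1}$ followed by a projection. If $N$ is big, we conclude by Proposition~\ref{prop:restriction}. This settles (1), because in that case $N$ is ample by Lemma~\ref{lem:nef}.

In case (2), suppose that $N$ is not big. Lemma~\ref{lem:weights} and Proposition~\ref{prop:boundary} then show that $W_x(u)<1$ for all the pairs above. Choose a rational $\theta<1$ that is at least as large as these values, and multiply the weights by $\theta$. We still have $W_x(u)\leq1$ for the new weights, and $N$ is replaced by the ample divisor $A-\theta G$. Proposition~\ref{prop:restriction} applies again.
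\end{proof}

\begin{lemma}\label{lem:ascend}
If $\FF=\pi_*(\omega_Y\otimes A)$ is $k$-jet ample, and $\omega_F\otimes A_x$ is $k$-jet ample for every fixed point $x$, then $\omega_Y\otimes A$ is $k$-jet ample.
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_k\in Y$ and $z_i=\pi(y_i)$. Let $\mathcal Q$ be the quotient of $\omega_Y\otimes A$ by $\mm_{y_0}\cdots\mm_{y_k}(\omega_Y\otimes A)$. The map $\FF\to\pi_*\mathcal Q$ factors through the finite length sheaf $\FF/\mm_{z_0}\cdots\mm_{z_k}\FF$. So it suffices to prove that it is a surjection of sheaves. By Nakayama's lemma, this can be checked modulo $\mm_z$ for each $z\in X$. If $z\in U_x$, the reduction is the tensor product of $\omega_X/\mm_z\omega_X$ with the evaluation map of $\omega_F\otimes A_x$ at those $y_i$ that lie over $z$, counted with multiplicity. That map is surjective by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
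Outside the excluded case, $A^m$ satisfies (1) or (2) of Proposition~\ref{prop:direct-image}. So $\pi_*(\omega_Y\otimes A^m)$ is $k$-jet ample. On each fiber, $\omega_F\otimes A_x^m=\OO_{\PP^{r-1}}(ma-r)$ is $k$-jet ample because $ma-r\geq k$. Now apply Lemma~\ref{lem:ascend} to $A^m$.
\end{proof}

\begin{corollary}[Uniform bound]\label{cor:uniform}
Let $A_1,\dots,A_m$ be ample line bundles on $Y=\PP_X(\EE)$, where $n\geq1$ and $r\geq2$. Then $\omega_Y\otimes A_1\otimes\dots\otimes A_m$ is $k$-jet ample for $m\geq\max\{n+1,r\}+k$. If $Y$ is not the trivial $\PP^{r-1}$-bundle over $\PP^n$, then $m\geq\max\{n,r\}+k$ suffices.
\end{corollary}

\begin{proof}
The product $A=\bigotimes A_i$ has $a\geq m$ and $\delta(A)\geq m$. Apply Theorem~\ref{thm:main} to its first power.
\end{proof}

\begin{corollary}[Fujita's conjecture]\label{cor:fujita}
Let $Y$ be the projectivization of a toric vector bundle of rank at least two on a Gorenstein projective toric variety of positive dimension, in any characteristic. Let $A$ be ample on $Y$. Then $K_Y+mA$ is globally generated for $m\geq\dim Y$, very ample for $m\geq\dim Y+1$, and $k$-jet ample for $m\geq\dim Y+k$.
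\end{corollary}

\begin{proof}
We have $\max\{n+1,r\}\leq n+r-1=\dim Y$.
\end{proof}

\begin{remark}[Unequal edge degrees]
Suppose that $X$ is smooth and $ma\geq r$. Apply Proposition~\ref{prop:restriction} to $A^m$, with $S=\{x\}$ and with $\lambda_{x,C}$ slightly smaller than $m\delta_C(A)$. The module $H^0(U_x,\omega_X)$ is generated by the form with exponent $\sum_Cw_{x,C}$. So $K_Y+mA$ is globally generated as soon as $m>\sum_{C\ni x}1/\delta_C(A)$ for every fixed point $x$. In other words, the minimum of the edge degrees in Laface's theorem can be replaced by their harmonic mean at each fixed point.
\end{remark}

\begin{remark}[Relation with previous work]
Laface's theorem \cite[Theorem~1]{Laface} is the case of Theorem~\ref{thm:main} in which $k=0$, $X$ is smooth, the characteristic is zero and $m\delta(A)>n$. The analogue of Theorem~\ref{thm:main} for $Y=X$, with the same threshold $n+k$ and the same exceptional variety $\PP^n$, is due to Gonz\'alez--Zhu \cite{GZ}. It builds on the cases $k=0,1$ in \cite{Mustata,Fujino,Payne}. Those arguments use the monomial basis of the global sections of a toric line bundle, which is not available in higher rank. We do not use the general freeness theorem of \cite{OpenAI}.
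\end{remark}

\section{Proofs of Theorems 2 and 3}

\subsection{The vector-bundle formulation}

\begin{proof}[Proof of Theorem~\ref{thm:vector-bundle}]
We have $\omega_{Y/X}=\OO_Y(-r)\otimes\pi^*\det\EE$. For $ma\geq r$, the sheaf in the statement is therefore $\pi_*(\omega_Y\otimes A^m)$. Apply Proposition~\ref{prop:direct-image} to $A^m$.
\end{proof}

\begin{corollary}
Let $\EE$ be an ample toric vector bundle of rank $r\geq2$ on a projective toric variety $X$ of dimension $n\geq1$. If $q\geq0$ and $q+r\geq n+k$, then $\omega_X\otimes\det\EE\otimes\Sym^q\EE$ is $k$-jet ample, unless $(X,\EE)\simeq(\PP^n,\OO(1)^{\oplus r})$ and $q+r=n+k$.
\end{corollary}

\begin{proof}
Take $A=\OO_Y(1)$ and $m=q+r$ in Theorem~\ref{thm:vector-bundle}.
\end{proof}

\begin{remark}[Comparison with jets at one point]
Suppose that $X$ is smooth, $\Bbbk=\mathbb C$, $a=1$ and $m\delta(A)>n+k$. Then the bundle of Theorem~\ref{thm:vector-bundle} separates $k$-jets at each single point, by the theorem of Fulger--Murayama \cite[Proposition~6.7]{FM} and the computation of Seshadri constants in \cite{HMP}. It is stated in \cite[Theorem~1.3]{DJS} that for toric vector bundles this property is equivalent to $k$-jet ampleness. Proposition~\ref{prop:one-point} below is a counterexample to that equivalence. So the simultaneous treatment of several fixed points is needed even in this setting.
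\end{remark}

\subsection{Other fibers}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
Apply Proposition~\ref{prop:direct-image}(1) and Lemma~\ref{lem:ascend} to $A^m$.
\end{proof}

\begin{corollary}
Let $Y$ be a partial flag bundle of a toric vector bundle on a projective toric variety of dimension $n\geq1$, in any characteristic. Let $F$ be its fiber and let $A$ be ample on $Y$. Then $\omega_Y\otimes A^m$ is $k$-jet ample for $m\geq\max\{n,\dim F\}+k+1$. In particular, both parts of Fujita's conjecture hold for $Y$ when the base is Gorenstein.
\end{corollary}

\begin{proof}
By Mori's cone theorem, $\omega_F\otimes A_x^{m-k}$ is nef. On a flag variety, nef line bundles are globally generated and ample ones are very ample. The product of a globally generated line bundle with $k$ very ample ones is $k$-jet ample. So Theorem~\ref{thm:fibers} applies.
\end{proof}

\section{Sharpness}

The inequalities and the exception in Theorem~\ref{thm:main} are optimal.

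\begin{proposition}\label{prop:sharp}
Let $n\geq1$, $r\geq2$ and $k\geq0$.
\begin{enumerate}
\item If $\omega_Y\otimes A^m$ is $k$-jet ample on $Y=\PP_X(\EE)$, then $ma\geq r+k$.
\item In the excluded case of Theorem~\ref{thm:main}, $\omega_Y\otimes A^m$ is not $k$-jet ample.
\item Let $X=\PP^n$ and $\EE=\OO^{\oplus(r-1)}\oplus\OO(1)$. For every ample $A$, the line bundle $\omega_Y\otimes A^m$ is $k$-jet ample if and only if $ma\geq r+k$ and $m\delta(A)\geq n+k$.
\end{enumerate}
\end{proposition}

\begin{proof}
A $k$-jet ample line bundle has degree at least $k$ on each smooth rational curve. For (1), use a line in a general fiber. In (2) we have $\omega_Y\otimes A^m=\OO(k-1,ma-r)$ on $\PP^n\times\PP^{r-1}$. In (3), the section of an edge given by a trivial summand has $A$-degree $\delta(A)$ and canonical degree $-n$. This proves necessity, and sufficiency is Theorem~\ref{thm:main}.
\end{proof}

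On a smooth projective toric variety, a line bundle is $k$-jet ample exactly when it has degree at least $k$ on all invariant curves \cite{DiRocco}. One might hope to replace the hypotheses of Theorem~\ref{thm:main} by this condition on $K_Y+mA$ itself. That statement is false.

\begin{proposition}\label{prop:no-criterion}
There is a toric vector bundle $\EE$ of rank two on the Hirzebruch surface $X=\mathbb F_2$ with the following property. For every $k\geq5$ there is an ample $A$ on $Y=\PP_X(\EE)$ such that $K_Y+A$ has degree at least $k$ on every curve but is not $k$-jet ample.
\end{proposition}

\begin{proof}
Let $f$ be the class of a fiber of $X$, and let $\{x_0=0\}$ and $\{x_1=0\}$ be the invariant fibers. Let $C=\{z=0\}$ and $C_0$ be the invariant sections, with $C^2=2$ and $C_0^2=-2$. Define
\[
 0\longrightarrow\OO_X\xrightarrow{(x_0^6,\,x_1^6,\,z^2)}\OO_X(6f)^{\oplus2}\oplus\OO_X(2C)\longrightarrow\EE\longrightarrow0 .
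\]
The splitting type of $\EE$ is $(0,2)$ on the invariant fibers, $(6,6)$ on $C_0$, and $(4,12)$ on $C$. Put $\xi=\OO_Y(1)$ and $B=\xi+C-5f$. Since $K_X=-2C$, we have $K_Y=-2\xi+12f$. The least degrees of $B$ on the sections over the three kinds of edges are $1,1,1$. Those of $A:=kB-K_Y$ are $k,k,k-4$. Ampleness of a $\QQ$-twisted toric vector bundle can be tested on the edges \cite[Remark~3.1]{HMP}, so $B$ and $A$ are ample. In particular $K_Y+A=kB$ has degree at least $k$ on every curve.

The variety $Y$ is the hypersurface $x_0^6y_0+x_1^6y_1+z^2y_2=0$ in $\PP_X(\OO(6f)^{\oplus2}\oplus\OO(2C))$. The curve $\Gamma=\{z=y_0=y_1=0\}$ is a section over $C$ with $B\cdot\Gamma=1$. Its normal bundle in $Y$ is the kernel of
\[
 (0,x_0^6,x_1^6)\colon\OO(2)\oplus\OO(-2)^{\oplus2}\longrightarrow\OO(4),
\]
namely $\OO(2)\oplus\OO(-8)$. Choose local coordinates $t,z',z''$ at a point of $\Gamma$ such that $\Gamma=\{z'=z''=0\}$ and $z'$ generates the conormal summand $\OO(-2)$. Suppose that a section of $kB$ has $k$-jet $t^{k-1}z'$. It vanishes on $\Gamma$, because $kB\cdot\Gamma=k$. Its normal derivative then has a component in $H^0(\Gamma,\OO(k-2))$ with a zero of order exactly $k-1$, which is impossible.
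\end{proof}

We do not know whether the criterion holds for $k=0$, that is, whether a nef line bundle $K_Y+A$ with $A$ ample is always globally generated. Finally, we show that jet ampleness of a toric vector bundle cannot be checked one point at a time.

\begin{proposition}\label{prop:one-point}
There is a toric vector bundle $\FF$ of rank four on $\PP^2$ that separates $1$-jets at every point but is not $1$-jet ample.
\end{proposition}

\begin{proof}
Let $\KK$ be the cokernel of $(x_0^4,x_1^4,x_2^4)\colon\OO(-3)\to\OO(1)^{\oplus3}$. It separates $1$-jets at every point, being a quotient of $\OO(1)^{\oplus3}$. We have
\[
 H^1(\KK)\simeq H^2(\OO(-3))\simeq\Bbbk,\qquad
 \operatorname{Ext}^1(\OO(2),\KK)\simeq H^2(\OO(-5))\simeq H^0(\OO(2))^\vee .
\]
Under these identifications, the connecting map $H^0(\OO(2))\to H^1(\KK)$ of an extension is the corresponding linear form. Let $e_1,e_2$ be the evaluations of quadrics at two distinct fixed points $z_1,z_2$. Consider the extension
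\[
 0\longrightarrow\KK\longrightarrow\FF\longrightarrow\OO(2)^{\oplus2}\longrightarrow0
\]
with class $(e_1,-e_2)$. Each $e_i$ is a $T$-eigenvector, so the class is invariant for suitable linearizations of the two copies of $\OO(2)$. Hence $\FF$ is toric.

A pair of quadrics $(f_1,f_2)$ lifts to $\FF$ if and only if $e_1(f_1)=e_2(f_2)$. In particular $H^0(\FF)\to\FF|_{z_1}\oplus\FF|_{z_2}$ is not surjective. Now let $z$ be any point, and choose $i$ with $z_i\neq z$. We can add to $f_i$ a multiple of the square of a linear form that vanishes at $z$ but not at $z_i$. This makes the pair liftable without changing its $1$-jet at $z$. So sections of $\FF$ realize all $1$-jets of $\OO(2)^{\oplus2}$ at $z$. Since $\KK$ separates $1$-jets at $z$, so does $\FF$.
\end{proof}

\end{document}
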